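\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{The slim dense near polygons that have a non-abelian representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a slim dense near polygon has a non-abelian representation if and only if its diameter is at least $3$ and it is not the $M_{24}$ near hexagon on $759$ points. The representation group can then be taken extra-special, of explicit order and type. The proof uses a structure theorem for arbitrary diameter: a slim dense near polygon has a big max, a spread of symmetry, or the $M_{24}$ near hexagon as a direct factor.
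\end{abstract}

\medskip\noindent{\small\textbf{Keywords:} near polygon, non-abelian representation, extra-special 2-group, matroid\\ \textbf{MSC2020:} 05B25, 51E12}

\section{Introduction}\label{s1}

A \emph{near polygon} is a connected partial linear space $\cS=(P,L)$ of finite diameter $d$ in which each line has exactly one point nearest to any given point. The distance $\dd(x,y)$ is taken in the collinearity graph, and points at distance $d$ are \emph{opposite}. We call $\cS$ \emph{slim} if all lines have three points. A slim near polygon is \emph{dense} if points at distance 2 always have two or more common neighbours; it is then finite \cite{DBfin}. We write $n(\cS)$ for the $\F_2$-rank of the $P\times P$ matrix that has entry 1 precisely at the opposite pairs.

A \emph{representation} \cite{IPS} of $\cS$ in a group $R$ assigns an involution $r_x\in R$ to each point $x$, in such a way that these involutions generate $R$ and $r_xr_y=r_z$ for each line $\{x,y,z\}$. It is \emph{faithful} if $x\mapsto r_x$ is injective, and \emph{non-abelian} if $R$ is. We denote by $2^{1+n}_+$ and $2^{1+n}_-$ the extra-special groups whose squaring map is a hyperbolic, respectively elliptic, quadratic form on $\F_2^n$.

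There are eleven slim dense near hexagons \cite{BCHW}. Among them are $\E_1$ on 729 points, built from the ternary Golay code, $\E_2$ on 759 points, built from $S(5,8,24)$, and $\E_3$ on 567 points. Our notation for near polygons is that of \cite{DB}. Sahoo and Sastry \cite{SS1} showed that all representations are abelian if $d\le2$, and determined the structure that a non-abelian representation group must have if $d=3$. De Bruyn and Sahoo \cite{DS} extended this structure theory to the so-called polarized representations in higher diameter. Existence has been proved for particular geometries. Patra and Sahoo \cite{PS} treated $DQ(2d,2)$ and $\mathbb I_d$, and De Bruyn, Sahoo and Sastry \cite{DSS} represented $Q(5,2)\times\mathbb L_3$ in $2^{1+12}_+$ and $Q(5,2)\otimes Q(5,2)$ in $2^{1+18}_-$; see also \cite{SS2}. Our main result settles the existence problem for all slim dense near polygons.

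\begin{theorem}\label{main}
Let $\cS$ be a slim dense near polygon of diameter $d$, and put $n=n(\cS)$.

$(1)$ $\cS$ has a non-abelian representation if and only if $d\ge3$ and $\cS\not\cong\E_2$.

$(2)$ In that case $\cS$ has a faithful representation in $2^{1+n}_\varepsilon$, where $\varepsilon=+$ if $4\mid n$ and $\varepsilon=-$ otherwise, such that $[r_x,r_y]\neq1$ if and only if $x$ and $y$ are opposite.
\end{theorem}

The theorem of \cite{DSS} consists of two instances of (2), with $n=12$ and $n=18$. Together with \cite{SS1}, Theorem \ref{main} also gives the order of the universal representation group of each slim dense near hexagon. It is $2^{23}$ for $\E_2$, and $2^{1+m}$ for the other ten, where $m$ is the dimension of the universal embedding.

To our knowledge, slim dense near polygons have been classified only for $d\le4$ \cite{BCHW,DV2}. The following theorem takes the place of a classification. Its terms are recalled in Section \ref{s2}.

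\begin{theorem}\label{structure}
Let $\cS$ be a slim dense near polygon of diameter $d\ge1$.

$(1)$ If $\cS$ has a hex isomorphic to $\E_1$, then $\cS$ has a spread of symmetry.

$(2)$ If $\cS$ has a hex isomorphic to $\E_2$, then $\E_2$ is a direct factor of $\cS$.

$(3)$ If $\cS$ has neither, then each point of $\cS$ lies in a big max.
\end{theorem}

Section \ref{s3} contains the constructions of representations, and Section \ref{s4} deals with $\E_2$. We prove Theorem \ref{structure} in Sections \ref{s5} and \ref{s6}, and Theorem \ref{main} in Section \ref{s7}.

\bigskip\noindent\textbf{Remark.} Theorem 1.3(i) of the preprint \cite{SS2} asserts that $DH(5,4)$, $\E_3$ and $\mathbb G_3$ have only abelian representations. This is incorrect. The proof of Proposition 4.4 there takes two big quads $Q$ and $Q_3$ to be disjoint, although they are non-collinear in the Fischer space and therefore meet. A non-abelian representation of $DH(5,4)$ can also be seen in the parabolic subgroup $2^{1+20}_+{:}\,U_6(2)$ of ${}^2E_6(2)$, and we do not claim that example as new.

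\section{The local matroids $M_x$}\label{s2}

From now on $\cS$ is slim and dense. The next three paragraphs recall known facts from \cite{SY,BW} and \cite[Chapters 1, 2]{DB}.

Every convex subspace $X$ is a slim dense near polygon, and all its points lie on the same number $\tau(X)$ of its lines. It is a \emph{quad}, \emph{hex} or \emph{max} if its diameter is $2$, $3$ or $d-1$. Two points $x,y$ lie in a unique convex subspace $\langle x,y\rangle$ of diameter $\dd(x,y)$. A line through $x$ belongs to $\langle x,y\rangle$ if and only if it contains a point nearer to $y$, and every convex subspace through $x$ is of this form. If a line meets $X$ in a single point, then together they generate a convex subspace whose diameter is one larger.

A point $y$ is \emph{classical} for $X$ if it has a \emph{gate} $\pi_X(y)\in X$, that is, $\dd(y,z)=\dd(y,\pi_X(y))+\dd(\pi_X(y),z)$ for all $z\in X$. We call $X$ \emph{gated} if all points are classical for it; then $\pi_X$ does not increase distances. A max is \emph{big} if every point is within distance 1 of it, and big maxes are gated. Pairwise intersecting gated sets have a common point. If $X,Y$ are gated, then $\pi_X(Y)$ and $\pi_Y(X)$ are convex subspaces, $\pi_X$ and $\pi_Y$ induce inverse isomorphisms between them, and corresponding points are at distance $\dd(X,Y)$; see \cite{DrS}.

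A quad $Q$ is a $(3\times3)$-grid, $W(2)$ or $Q(5,2)$. A point that is not classical for $Q$ is \emph{ovoidal}: the points of $Q$ nearest to it form an ovoid. Ovoids of the grid have 3 points and those of $W(2)$ have 5. Since $Q(5,2)$ has none, $Q(5,2)$-quads are gated.

A \emph{spread of symmetry} is a partition of $P$ into lines such that the automorphisms fixing all these lines are transitive on each of them. Such an automorphism $\omega$ that is a 3-cycle on one of the lines fixes no point, since it would fix the nearest point on that line. Hence
\begin{equation}\label{rot}
\{x,\omega x,\omega^2x\}\text{ is a line for every }x\in P.
\end{equation}
Conversely, the orbits of an automorphism satisfying \eqref{rot} form a spread of symmetry.

\medskip
Fix a point $x$, and identify each convex subspace through $x$ with the set of its lines through $x$. By the facts above, these sets are the flats of a simple matroid $M_x$, whose rank function $\rk$ is the diameter. The lines through $x$ are the \emph{elements} of $M_x$, and flats of rank 2 and 3 are \emph{pencils} and \emph{planes}. A pencil has 2, 3 or 5 elements, according as the quad is a grid, $W(2)$ or $Q(5,2)$. The 3-pencils and 5-pencils are \emph{long}. Two elements are \emph{adjacent} if they lie on a long pencil; connectedness and components refer to this relation.

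Flats $X,Z$ are \emph{skew} if $\rk(X\vee Z)=\rk X+\rk Z$. A flat is \emph{modular} if it is skew to every flat disjoint from it. A pencil is modular if and only if it meets every hyperplane, and it then meets every hyperplane of each flat containing it.

\begin{lemma}\label{skew}
$(i)$ If $X,Z$ are skew in $M_x$, then $\dd(a,b)=\dd(a,x)+\dd(x,b)$ for all points $a\in Z$ and $b\in X$.

$(ii)$ A convex subspace $X$ is gated if and only if it is modular in $M_x$ for each of its points $x$.

$(iii)$ A hyperplane $F$ of $M_x$ that meets every pencil is a big max.
\end{lemma}
\begin{proof}
$(i)$ Use induction on $\dd(x,b)$. Let $b'$ precede $b$ on a geodesic from $x$. If $\dd(a,b)\le\dd(a,b')$, then $\langle a,b'\rangle$ contains $x$ and $b$. It therefore contains $\langle x,a\rangle\vee\langle x,b\rangle$, whose rank $\dd(a,b')+1$ is too large.

$(ii)$ If $x$ is a point of $X$ nearest to $y$, then the flats $\langle x,y\rangle$ and $X$ are disjoint, so $(i)$ gives sufficiency. Conversely, let $X$ be gated and let $Z=\langle x,y\rangle$ be disjoint from $X$ in $M_x$. Then $\pi_X(y)=x$, so some point of $X$ has distance $\rk Z+\rk X$ from $y$.

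$(iii)$ Summing over the lines of a flat $X\ne\{x\}$ gives $\sum_{y\in X}(-1/2)^{\dd(x,y)}=0$. So $2^{\rk X}|\mu(X)|$ points $y$ satisfy $\langle x,y\rangle=X$, where $\mu$ is the M\"obius function. Thus $|P|$ is the value at 2 of the Poincar\'e polynomial of $M_x$. Put $u=\tau(\cS)-\tau(F)$. Stanley's factorization theorem for modular flats \cite{St} gives $|P|=|F|(1+2u)$. By convexity, exactly $2u|F|$ points have distance 1 from $F$.
\end{proof}

We will use the classification of the 11 slim dense near hexagons \cite{BCHW} and the 24 slim dense near octagons \cite{DV2}, and refer to it as \emph{the list}. The local matroids of a direct product are direct sums. Those of the other members are as follows.
\begin{center}
\begin{tabular}{l|l}
$DQ(2d,2)$, $DH(2d-1,4)$ & $\PG(d-1,2)$, $\PG(d-1,4)$\\
$\mathbb H_d$ & $K_{d+1}$, the cycle matroid of the complete graph\\
$\mathbb I_4$ & $\PG(3,2)$ minus a point\\
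$\mathbb G_d$ & $D_d$, the points of weight $\le2$ in $\PG(d-1,4)$\\
$\E_1$ & 12 elements, no long pencils\\
$\E_2$ & 15 elements, the pencils forming $\PG(3,2)$\\
$\E_3$ & $\PG(2,4)$ minus a hyperoval\\
$Q(5,2)\otimes Q(5,2)$ & a \emph{cross}: the union of two 5-pencils\\
$\mathcal H\otimes Q(5,2)$ & the plane of $\mathcal H$ with a 5-pencil attached
\end{tabular}
\end{center}
In the last row $\mathcal H$ is $DH(5,4)$, $\mathbb G_3$, $\E_1$ or $Q(5,2)\otimes Q(5,2)$. The pencil is attached, by parallel connection, at an element that lies on no 3-pencil. The elements of weight 1 in $D_d$ are its \emph{joints}. Any two joints span a 5-pencil. Every other element lies on exactly one 5-pencil and on a 3-pencil.

All local matroids of a hex are isomorphic. Since $\cS$ is connected, it follows that a type of quad that occurs in $\cS$ occurs through every point.

\section{Representations from bilinear forms}\label{s3}

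Let $B$ be the alternating form on $\F_2^P$ with $B(x,y)=1$ precisely for opposite points. Let $V=V(\cS)$ be the quotient by its radical, so that $\dim V=n(\cS)$. The three points of a line sum to zero in $V$. Every geodesic extends to one of length $d$, so distinct points have distinct nonzero images in $V$. We identify points with their images.

\begin{lemma}\label{cocycle}
Let $\beta$ be a non-symmetric bilinear form on $V$ with $\beta(x,y)=0$ whenever $\dd(x,y)\le1$. Then $\cS$ has a faithful non-abelian representation. If $\beta(u,v)+\beta(v,u)=B(u,v)$ for all $u,v$, then the group is extra-special of order $2^{1+n(\cS)}$, with squaring map $q(v)=\beta(v,v)$, and $[r_x,r_y]\ne1$ exactly for opposite $x,y$.
\end{lemma}
\begin{proof}
Give $V\times\F_2$ the product $(u,a)(v,b)=(u+v,\,a+b+\beta(u,v))$ and put $r_x=(x,0)$. These are involutions, and $r_xr_y=r_z$ for each line $\{x,y,z\}$. The commutator of $(u,a)$ and $(v,b)$ is $(0,\beta(u,v)+\beta(v,u))$. So the $r_x$ generate the whole group, and the remaining assertions follow.
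\end{proof}

We call $\cS$ \emph{good} if it has a representation as in Theorem \ref{main}(2).

\begin{proposition}\label{constr}
Let $d\ge3$.

$(a)$ If $\cS$ has a spread of symmetry, then $\cS$ is good.

$(b)$ If $\cS$ is a nontrivial direct product, then $\cS$ is good.

$(c)$ If $d\ge4$ and $\cS$ has two disjoint big maxes, then $\cS$ has a non-abelian representation. If in addition every quad is a grid or a gated $W(2)$, then $\cS$ is good.
\end{proposition}
\begin{proof}
$(a)$ Take $\omega$ as in \eqref{rot} and put $\beta(u,v)=B(\omega u,v)$. If $\dd(x,y)\le1$, then $\dd(\omega x,y)\le2<d$, so $\beta(x,y)=0$. On $V$ we have $1+\omega+\omega^2=0$, whence
\[
\beta(u,v)+\beta(v,u)=B(\omega u+\omega^2u,v)=B(u,v).
\]
The map $\omega$ preserves $q$ and fixes no nonzero vector. So the number $2^{n-1}+\varepsilon2^{n/2-1}-1$ of nonzero singular vectors is divisible by 3. This gives $\varepsilon=(-1)^{n/2}$.

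$(b)$ Write $\cS=\cS_1\times\cS_2$ with diameters $d_1\ge2$ and $d_2\ge1$. Then $V=V_1\otimes V_2$ and $B=B_1\otimes B_2$. Choose a form $\beta_2$ on $V_2$ with $\beta_2+\beta_2^{\,t}=B_2$, and put $\beta=B_1\otimes\beta_2$. Then $\beta+\beta^t=B$, and $\beta$ vanishes on equal or collinear points because $d_1\ge2$. If $\Lambda$ is a maximal totally isotropic subspace of $V_2$, then $V_1\otimes\Lambda$ is totally singular. So $\varepsilon=+$, and $4$ divides $n=n(\cS_1)n(\cS_2)$.

$(c)$ Let $F,F'$ be the maxes, and let $B_F$ be the form on $V(F)$. Define $\phi(x)=\pi_F(x)$ for $x\notin F$ and $\phi'(x)=\pi_F\pi_{F'}(x)$ for $x\notin F'$, and let both maps be 0 elsewhere. For $z\in F$ we have $B_F(\phi x,z)=B(x,z)$ and $B_F(\phi'x,z)=B(x,\pi_{F'}z)$. So $\phi$ and $\phi'$ extend to linear maps $V\to V(F)$. Put
\[
\beta(u,v)=B_F(\phi u,\phi'v).
\]
If $\dd(x,y)\le1$, then $\dd(\pi_Fx,\pi_F\pi_{F'}y)\le2<d-1$, so $\beta(x,y)=0$. For $x\in F'$ and $y\in F$ we have $\beta(x,y)=B(x,y)$ and $\beta(y,x)=0$. Hence $\beta$ is not symmetric, which proves the first assertion.

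The form $\beta$ vanishes on $F\times F$ and on $F'\times F'$. So if $F\cup F'$ spans $V$, then $\beta+\beta^t=B$, the form $q$ is hyperbolic, and $n=2n(F)$ is divisible by 4. Suppose that $x$ is not on a line meeting both $F$ and $F'$. Then $Q=\langle\pi_Fx,\pi_{F'}x\rangle$ is a quad through $x$, and it meets $F$ and $F'$ in disjoint lines. If $Q$ is a grid, these lines span $x$. If $Q$ is a gated $W(2)$, then every linear relation in $V(Q)$ holds in $V$. Since $V(Q)$ is 4-dimensional, the two lines again span $x$.
\end{proof}

\section{The representations of the near hexagon $\E_2$}\label{s4}

The points of $\E_2$ are the octads of $S(5,8,24)$, and its lines are the triples of pairwise disjoint octads. Two octads are opposite when they share two symbols. The argument below was suggested by the non-split extension $2^{11}\cdot M_{24}$ that acts on the Parker loop, but it does not use that group.

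\begin{proposition}\label{M24}
Every representation of $\E_2$ is abelian.
\end{proposition}
\begin{proof}
Suppose that the universal representation group $R$ is non-abelian. By \cite[Proposition 4.1]{SS1}, $R'=\{1,\lambda\}$ and $[r_X,r_Y]=\lambda^{|X\cap Y|/2}$ for all octads $X,Y$. The universal embedding $R/R'$ has dimension 23, and $n(\E_2)=22$ \cite{BCHW}. Hence $|Z(R)|=4$. The simple group $M_{24}$ acts on $R$ by $g(r_X)=r_{gX}$, and it must act trivially on $Z(R)$.

Take the symbols to be $\F_{23}\cup\{\infty\}$, and the octads to be the images of $\{\infty,0,1,3,12,15,21,22\}$ under $\mathrm{PSL}_2(23)$. This group contains $g:t\mapsto(1+t)/(1-t)$, whose cycles are
\begin{gather*}
(0,1,\infty,22),\quad(2,20,11,8),\quad(3,21,15,12),\\
(4,6,17,19),\quad(5,10,9,16),\quad(7,14,13,18).
\end{gather*}
Let $T=\{0,1,\infty,22\}$. The translate $O=\{\infty,0,1,2,3,5,14,17\}$ of the base octad has three symbols in $T$ and one in each other cycle. So $O,gO,g^2O,g^3O$ cover the symbols of $T$ three times and all other symbols once. For $w=r_Or_{gO}r_{g^2O}r_{g^3O}$ this gives
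\[
[w,r_X]=\lambda^{|T\cap X|}\quad\text{for every octad }X.
\]
In particular $g(w)=r_Owr_O=\lambda w$.

Let $T=T_1,\dots,T_6$ be the sextet determined by $T$, and write $r_{ij}$ for $r_{T_i\cup T_j}$. These involutions commute. The relation $r_{13}r_{24}=r_{56}=r_{14}r_{23}$ and its analogues show that $s=r_{ij}r_{ik}r_{jk}$ does not depend on the triple $\{i,j,k\}$. As $g$ preserves the sextet, it fixes $s$. Moreover
\[
[s,r_X]=\lambda^{|(T_1\cup T_2\cup T_3)\cap X|}=\lambda^{|T\cap X|}.
\]
So $ws^{-1}$ is central, and $g$ fixes $w$. This is a contradiction.
\end{proof}

\section{Near polygons with a hex $\E_1$ or $\E_2$}\label{s5}

We take $\E_1=\F_3^{12}/\mathcal C$, where $\mathcal C$ is the extended ternary Golay code. The lines are the cosets of the subgroups $\langle e_i\rangle$. The first lemma is in essence a fact about the valuations of $\E_1$ and $\E_2$ (compare \cite[Chapter 6]{DB}); we include a proof.

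\begin{lemma}\label{Egated}
Every hex $H$ isomorphic to $\E_1$ or $\E_2$ is gated.
\end{lemma}
\begin{proof}
Otherwise there are a point $p\in H$ and a flat $Z=\langle p,y\rangle$ of $M_p$ that is disjoint from $H$ but not skew to it. Take $k=\rk Z$ minimal, so that $\rk(Z\vee H)=k+2$. Call a pencil of $H$ \emph{exceptional} if it is not skew to $Z$. Two exceptional pencils cannot share an element $a$, for then $H\subseteq Z\vee a$. Define a function on the points of $H$ by
\[
\nu(x)=(-1/2)^{\dd(y,x)-k}-(-1/2)^{\dd(p,x)}.
\]
It sums to zero on each line. By Lemma \ref{skew}$(i)$, it vanishes on the lines through $p$ and on the non-exceptional quads through $p$. We show that $\nu=0$. Then $H$ contains a point at distance $k+3$ from $y$, which is a contradiction.

Let $H\cong\E_2$. The real functions with zero line sums form a space of dimension at most 23, the dimension of the universal embedding. So $\nu(X)=\sum_{i\in X}w_i$ for some $w\in\mathbb R^{24}$ with sum zero. The 30 octads disjoint from $p$ are the hyperplanes of $\mathrm{AG}(4,2)$ on the complement of $p$, so $w$ vanishes outside $p$. The quads through $p$ correspond to the splittings of $p$ into two tetrads, and at most five are exceptional. Hence at most 10 tetrads of $p$ have nonzero $w$-sum. If $w_i\ne w_j$ for some $i,j\in p$, there would be at least $\binom63=20$. So $w=0$.

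Let $H\cong\E_1$ and $p=0$. Then $\nu$ is a linear combination, with coefficients $a_c$, of the characters given by the words $c\in\mathcal C$ of weight 12. Regarded as $\pm1$-vectors, these words are the rows $h$ of a Hadamard matrix of order 12 and their negatives. If $\nu$ vanishes on $\langle e_i:i\in I\rangle$, then $\sum_ca_c\prod_{i\in I}c_i=0$. The case $|I|=1$ gives $a_h=a_{-h}$. The cases $|I|=0,2$ show that the symmetric matrix $S=\sum_ha_hh^th$ has zero diagonal and at most one nonzero entry in each row.

Suppose that some $a_h\ne0$. Since $hS=12a_hh$, no row of $S$ is zero. So there are distinct $i,j,l,m$ with $S_{ij}S_{lm}\ne0$, and $S_{ij}h_ih_j=12a_h=S_{lm}h_lh_m$ for every row $h$. Thus four columns of the Hadamard matrix have constant product. They split the rows into four classes of size 3, and a fifth column must sum to zero on each class. This is impossible.
\end{proof}

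\begin{proof}[Proof of Theorem \ref{structure}$(1)$ and $(2)$]
Let $H$ be the given hex. By the list, a near octagon with a hex isomorphic to $H$ is $H\times\mathbb L_3$ or $\E_1\otimes Q(5,2)$. In both, the hexes isomorphic to $H$ are big and partition the points. Call two such hexes of $\cS$ \emph{neighbours} if they are distinct and lie in a common convex suboctagon; collinearity is then an isomorphism between them. If $H'\cong H$ and $y$ has distance 1 from $H'$, then $y$ lies in exactly one neighbour of $H'$. Let $\mathcal F$ be the set of hexes reached from $H$ by repeatedly passing to a neighbour. Its members cover $P$, and they are gated by Lemma \ref{Egated}.

Suppose that $\pi_H(H')=H$ and that $H''$ is a neighbour of $H'$. Then every point of $H$ is within distance 1 of the convex subspace $\pi_H(H'')$. As $H$ has no big quads, $\pi_H(H'')=H$. Hence $\pi_H$ maps each member of $\mathcal F$ isomorphically onto $H$, and the distance to $H$ is constant on each member.

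Each point $y$ lies in only one member. This is clear for $y\in H$. Otherwise choose $y^-$ collinear with $y$ and nearer to $H$. A member through $y$ does not contain $y^-$. So it is a neighbour of the member through $y^-$, which is unique by induction, and this determines it.

Through $\pi_H$, collinearity between two neighbouring members induces an automorphism $h$ of $H$ with $\dd(x,hx)\le1$ for all $x$.

Let $H\cong\E_2$, so that $h\in M_{24}$. If $h(i)=j\ne i$, then $h$ fixes each of the 77 octads containing $i$ and $j$. It is then a transposition, which is impossible. So $h=1$ always, and $\cS$ is the direct product of $H$ and a fibre of $\pi_H$.

Let $H\cong\E_1$, and suppose that $hx=x+e$ with $e=\pm e_i$. For $j\ne i$, the image of $x'=x\pm e_j$ is $x$ or $x'+e$. Since $h$ maps the line $x+\langle e_j\rangle$ to a line, it is $x'+e$. The $e_j$ with $j\ne i$ generate $H$, so $h$ is a translation. Now let $\omega y$ be the point, in the member of $\mathcal F$ through $y$, whose gate is $\pi_H(y)+e_1$. As translations commute, $\omega$ is an automorphism of $\cS$, and it satisfies \eqref{rot}.
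\end{proof}

\section{Near polygons without a hex $\E_1$ or $\E_2$}\label{s6}

In this section no hex of $\cS$ is isomorphic to $\E_1$ or $\E_2$. A connected set of rank 3 or 4 in $M_x$ then spans one of the connected matroids of the list.

\begin{lemma}\label{binary}
Let $C$ be a component of $M_x$ without 5-pencils.

$(i)$ Two non-adjacent elements of $C$ that are joined by a path inside a flat $X$ lie in a plane $K_4\subseteq X$.

$(ii)$ If $C$ contains no Fano plane, then two non-adjacent elements of $C$ lie in only one plane $K_4$.

$(iii)$ If $C$ contains a Fano plane, then each element of $C$ is non-adjacent to at most one other element of $C$.
\end{lemma}
\begin{proof}
A connected flat of rank 4 in $C$ is $K_5$, $\PG(3,2)$ or $\PG(3,2)$ minus a point. In each of them, two non-adjacent elements have a common neighbour. So a shortest path in $X$ has length 2, which gives $(i)$. Two planes as in $(ii)$ would span $K_5$, where two disjoint edges lie in only one $K_4$.

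$(iii)$ Let $\Pi$ be a Fano plane in $C$, and let $v\notin\Pi$ be adjacent to an element of $\Pi$. Then $\Pi\vee v$ is $\PG(3,2)$ with at most one point removed. So $v$ is adjacent to all but at most one element of $\Pi$, and $v$ lies in a Fano plane $\Pi'$ that shares a pencil with $\Pi$. Applying this to $\Pi'$, we see that every neighbour of $v$ is adjacent to an element of $\Pi$. By connectedness, these conclusions hold for all $v\in C\setminus\Pi$. It follows that every element, and then every 3-pencil, of $C$ lies in a Fano plane.

Suppose that $u$ is non-adjacent to both $w$ and $w'$. Take a Fano plane through $u$ and another element $v$ in it. Then $v$ is adjacent to $u,w,w'$, so these four elements span $K_5$. Hence $w\vee w'$ is a 3-pencil. A Fano plane containing it has two elements non-adjacent to $u$, which is impossible.
\end{proof}

The next lemma is the key step. Like Lemma \ref{Egated}, it uses the function $(-1/2)^{\dd(x,y)}$ of Shult and Yanushka \cite{SY}.

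\begin{lemma}\label{cube}
Let $d\ge5$, and suppose that $\cS$ has no $Q(5,2)$-quads. Let $Q$ be a quad whose ovoidal points all have distance $d-1$ from it, and let $p\in Q$. Suppose that either $Q\cong W(2)$ and $r=3$, or all quads are grids and $r=4$. Then no basis of $M_p$ has $r$ subsets that span hyperplanes disjoint from the pencil $Q$.
\end{lemma}
\begin{proof}
Suppose that omitting any one of $b_1,\dots,b_r$ from a basis gives such a hyperplane. Let the other basis elements span $Z=\langle p,z\rangle$. For each $i$, choose a line $L_i$ through $z$ that lies in $Z\vee b_i$ but not in $Z$. In $M_z$ these lines span a flat $Y$ of rank $r$ that is skew to $Z$.

We claim that $L_1,\dots,L_r$ lie in an isometrically embedded copy of $\mathbb L_3^{\,r}$ in $Y$. If all quads of $Y$ are grids, then $Y\cong\mathbb L_3^{\,r}$ by the list. Otherwise $r=3$, and $Y$ is $W(2)\times\mathbb L_3$, $\mathbb H_3$ or $DQ(6,2)$. Then two of the lines, say $L_1$ and $L_2$, span a big $W(2)$-quad $Q_1$ of $Y$. Another point of $L_3$ lies in a $W(2)$-quad $Q_2$ of $Y$ that does not contain $L_3$, and $Q_2$ is disjoint from $Q_1$. The lines joining $Q_1$ to $Q_2$ form $Q_1\times\mathbb L_3$. A subgrid of $Q_1$ through $L_1$ and $L_2$ now gives the claim.

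Label this copy by $\{0,\pm1\}^r$, with $z$ as origin. If $w$ has support $I$, then Lemma \ref{skew}$(i)$ gives $\langle p,w\rangle=Z\vee\{b_i:i\in I\}$, of rank $d-r+|I|$. There are three cases.
\begin{itemize}
\item If $|I|\le r-2$, then $w$ is classical for $Q$, with gate $p$.
\item If $|I|=r-1$, then $w$ is ovoidal, since a gate $p$ would give a distance $d+1$. Its ovoid contains $p$.
\item If $|I|=r$, then $w$ is opposite $p$.
\end{itemize}
Put $G(w,q)=(-2)^{d-\dd(w,q)}$. If $Q\cong W(2)$, label its points by the 2-subsets of $\{1,\dots,6\}$ with $p=56$, so that each ovoid consists of the pairs through one symbol. If $Q$ is a grid, label it by $\{0,\pm1\}^2$ with $p=(0,0)$. Define, respectively,
\[
\nu(w)=G(w,15)-G(w,16),\qquad \nu(w)=\sum_{a,b=\pm1}ab\,G(w,(a,b)).
\]
Then $\nu$ sums to zero on every line of $\cS$, and direct evaluation gives the following values.
\begin{center}
\begin{tabular}{l|c|c}
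position of $w$ & $W(2)$ & grid\\ \hline
classical with gate $p$ & $0$ & $0$\\
ovoidal, with $p$ in the ovoid & $\pm3$ & $\pm6$\\
opposite $p$ and ovoidal & $0$ & $\pm3$\\
opposite $p$ and classical & $\pm3$ & $\pm9$
\end{tabular}
\end{center}
Let $c=3$ for $W(2)$ and $c=6$ for the grid. Since $\nu(w)=0$ when two coordinates of $w$ vanish, there are signs $\sigma_i$ such that $\nu(w)=c\,\sigma_i\prod_{j\ne i}w_j$ whenever $w_i=0$. On $\{\pm1\}^r$ put $f(w)=\nu(w)\prod_jw_j$. Changing $w_i$ from $+1$ to $-1$ increases $f$ by $c\sigma_i$. Hence $f(-\sigma)-f(\sigma)=rc$. By the last two rows of the table, this gives $9\le6$ for $W(2)$ and $24\le18$ for the grid, a contradiction.
\end{proof}

Call a subset of $M_x$ \emph{closed} if it contains every pencil that it meets in two elements.

\begin{proposition}\label{closed}
$(a)$ If $\cS$ has no $Q(5,2)$-quads, then every $W(2)$-quad is gated. If all quads are grids, then every quad is gated.

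$(b)$ Every closed subset of $M_x$ is a flat.
\end{proposition}
\begin{proof}
Both parts are trivial for $d\le2$. We use induction on $d$, so both hold in all proper convex subspaces.

\medskip\emph{Proof of $(a)$.} For $d\le4$, the local matroids concerned are binary, respectively free, by the list, and the assertion follows. So let $d\ge5$, and let $Q$ be a counterexample. An ovoidal point at distance $i$ from $Q$ lies with $Q$ in a convex subspace of diameter $i+1$. Hence $i=d-1$ by induction.

Choose a point $p\in Q$ and a hyperplane $F=\langle p,y\rangle$ of $M_p$ disjoint from the pencil $Q$, with $\tau(F)$ minimal. Then $y$ is ovoidal. For each point $q$ of its ovoid, $\langle q,y\rangle$ is a hyperplane of $M_q$ disjoint from $Q$. No line through $y$ lies in two of these maxes. Indeed, such a line would contain classical points $z,z'$ at distance $d-2$ from $Q$, with distinct gates $q,q'$ in the ovoid, and then $d=\dd(z,q')\le1+(d-2)$. Therefore
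\[
\tau(\cS)\ge5\tau(F)\ \text{ if }Q\cong W(2),\qquad\tau(\cS)\ge3\tau(F)\ \text{ if $Q$ is a grid}.
\]

If all quads are grids, then all proper flats are free by $(b)$, and $\tau(\cS)\ge3(d-1)\ge d+2$. Any $d$ elements outside $Q$ form a basis that contradicts Lemma \ref{cube}.

Let $Q\cong W(2)$. At most $4\tau(F)+3$ elements lie on pencils joining an element of $Q$ to an element of $F$. As $\tau(F)\ge4$, some element $e$ lies on none of them. Call $a\in Q$ \emph{active} if $e\in Z\vee a$ for a proper subflat $Z$ of $F$.

Suppose that $a$ is active. By induction, $Z$ meets every 3-pencil of the proper flat $X=Z\vee a$. So $e$ is not adjacent to $a$. The union of $Z$ and the component of $a$ in $X$ is closed, and hence equals $X$. Thus $e$ lies in this component. By Lemma \ref{binary}$(i)$, $e$ and $a$ lie in a plane $\Pi_a\cong K_4$ of $X$. Since $Z$ meets all four 3-pencils of $\Pi_a$, the flat $F\cap\Pi_a$ is a pencil. It follows that $Q\not\subseteq\Pi_a$.

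Suppose that a second element $b\in Q$ is active. By Lemma \ref{binary}$(iii)$, the component of $Q$ has no Fano plane. So $Y=\Pi_a\vee Q$ is $K_5$, and $\Pi_b\subseteq Y$ by Lemma \ref{binary}$(ii)$. The flat $F\cap Y$ misses $Q$, so it is not a hyperplane of $Y$. It therefore equals both $F\cap\Pi_a$ and $F\cap\Pi_b$. Then $\Pi_a=(F\cap Y)\vee e=\Pi_b$ contains $Q$, a contradiction.

So we can choose $a\in Q$ such that the other two elements of $Q$ are not active. Let $A$ be a basis of $F$. By the choice of $e$, its fundamental circuit with respect to $A\cup\{a\}$ contains two elements $f,f'\in A$. Omitting $e$, $f$ or $f'$ from the basis $A\cup\{e\}$ then gives three hyperplanes disjoint from $Q$. This contradicts Lemma \ref{cube}.

\medskip\emph{Proof of $(b)$.} By $(a)$ and Section \ref{s2}, $M_x$ has a modular pencil $\ell$. Let $A$ be closed. By induction, $A$ contains every proper flat spanned by a subset of $A$. So we may assume that $A$ contains a basis. The $d$ hyperplanes spanned by subsets of this basis all meet $\ell$, and they have no common element. Hence $A$ contains two elements of $\ell$, and so all of $\ell$. Choose a flat $Z\subseteq A$ of rank $d-2$ that is skew to $\ell$. For any $e\notin Z$, the hyperplane $Z\vee e$ meets $\ell$ in an element $c$. Then $e\in Z\vee c\subseteq A$, so $A=M_x$.
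\end{proof}

By Lemma \ref{skew}$(iii)$, the next proposition completes the proof of Theorem \ref{structure}.

\begin{proposition}\label{modhyp}
If $d\ge1$, then $M=M_x$ has a hyperplane that meets every pencil.
\end{proposition}
\begin{proof}
By Proposition \ref{closed}$(b)$, unions of components are flats, so $M$ is the direct sum of its components. We may therefore assume that $M$ is connected. For $d\le3$ the assertion follows from the list, so let $d\ge4$. No connected flat of rank 4 contains the plane of $\E_3$, so that plane does not occur.

\medskip\emph{Case 1: there is a Fano plane but no 5-pencil.} The 3-pencils are modular, so we may assume that there is a 2-pencil $\{w,w'\}$. Take a hyperplane $W$ containing $w$ but not $w'$, and suppose that a pencil misses $W$. It is a 2-pencil $\{u,u'\}$. By Lemma \ref{binary}$(iii)$, the plane $w\vee u\vee u'$ is $K_4$ and contains $w'$. The 3-pencil $w'\vee u$ meets $W$ in its third element, which spans with $w$ a pencil containing $u'$. This is a contradiction.

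\medskip
In the other cases, start with a long pencil, taking a 5-pencil if there is one. Repeatedly add a long pencil that meets the current flat, until a hyperplane $W$ is reached. By Proposition \ref{closed}$(b)$, $W$ is connected. We will prove the following.
\begin{itemize}
\item[$(*)$] If two distinct long pencils $m,m'$ through an element $u\notin W$ both meet $W$, then every pencil in the plane $m\vee m'$ meets $W$.
\end{itemize}
This suffices. Fix $u\notin W$, and let $U$ consist of $u$ and all $u'\notin W$ for which $u\vee u'$ meets $W$. By $(*)$ at $u$, a pencil through two elements of $U$ meets $W$. By $(*)$ at $u'$, a long pencil joining $u'\in U$ to an element of $W$ lies in $W\cup U$. So $W\cup U$ is closed. It therefore equals $M$, and every pencil meets $W$.

In proving $(*)$, let $w,w'$ be the elements in which $m,m'$ meet $W$. It is enough to show that they are adjacent, since long pencils are then modular in Case 2, and 5-pencils are always modular. One subcase of Case 3 is treated directly.

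\medskip\emph{Case 2: there is no Fano plane and no 5-pencil.} If $w,w'$ were non-adjacent, they would lie in the plane $m\vee m'\cong K_4$ and, by Lemma \ref{binary}$(i)$, in a plane $K_4$ of $W$. This contradicts Lemma \ref{binary}$(ii)$. So $w\vee w'$ is a 3-pencil, and $(*)$ holds.

\medskip\emph{Case 3: there is a 5-pencil.} A connected flat of rank at most 4 with both a 3-pencil and a 5-pencil is $D_3$, $D_4$, or $D_3$ with a 5-pencil attached at a joint. This has three consequences.
\begin{itemize}
\item A 3-pencil and a 5-pencil that meet span $D_3$.
\item An element on two 5-pencils, which we call a \emph{node}, lies on no 3-pencil. So a node in a flat $D_3$ or $D_4$ is a joint of it.
\item If a 3-pencil lies in a plane $D_3$, then so does every 3-pencil that meets it, within any flat containing that plane and both pencils.
\end{itemize}
Hence in $M$, and also in $W$, every 3-pencil lies in a plane $D_3$. As $D_3$ is the union of three pairwise intersecting 5-pencils, both $M$ and $W$ are covered and connected by their 5-pencils. In particular, a 5-pencil not contained in $W$ meets $W$ in a node.

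Let $\Gamma$ be the adjacency graph on the nodes. If $j_1,j_2,j_3$ is an induced path of $\Gamma$, then the pencils $j_1\vee j_2$ and $j_2\vee j_3$ form a cross. We claim that \emph{the vertices of every cycle $j_1,\dots,j_r$ of $\Gamma$ are pairwise adjacent}.

For $r=4$ this holds because, in each flat of the list, removing the centre of a cross disconnects its two arms. Let $r\ge5$ and use induction. If the cycle has a chord, then both parts are cliques, and the case $r=4$ finishes the argument. Suppose that it has none. Put $\ell_i=j_i\vee j_{i+1}$, with indices modulo $r$, and choose $a_i\in\ell_i\setminus\{j_i,j_{i+1}\}$. Each plane $\ell_i\vee\ell_{i+1}$ is a cross.

Let $2\le k-i\le r/2$. If $\ell_i$ and $\ell_k$ met in an element $v$, then $v,j_{i+1},\dots,j_k$ would be a shorter cycle. So $v$ would be adjacent to $j_{i+2}$, which is impossible in the cross $\ell_i\vee\ell_{i+1}$. If $a_i\vee a_k$ were a 5-pencil, the cycle $a_i,j_{i+1},\dots,j_k,a_k$, of length at most $r/2+2<r$, would give the same contradiction. If it were a 3-pencil, then $\ell_i$ and $\ell_k$ would lie in one plane $D_3$, and so would meet.

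Thus $a_2,\dots,a_r$ are distinct, pairwise non-adjacent, and not in $\ell_1$. By Proposition \ref{closed}$(b)$ they form a free flat, of rank $r-1$. This flat is skew to the modular pencil $\ell_1$. But both lie in $j_1\vee\dots\vee j_r$, which has rank at most $r$. This contradiction proves the claim.

We can now prove $(*)$. Suppose first that $u$ is a node. Then $m$ and $m'$ are 5-pencils, and $w,w'$ are nodes joined by a path of $\Gamma$ inside $W$. By the claim, $w\vee w'$ is a 5-pencil, and $(*)$ holds.

If $u$ is not a node, let $\ell$ be the unique 5-pencil through it. Then $Y=\ell\vee m\vee m'$ is $D_3$ or $D_4$. Each 5-pencil of $Y$ has a joint in $W$, so $W$ contains all joints of $Y$ but one. These span a coordinate hyperplane of $Y$, which meets every pencil of $Y$. So $(*)$ holds again.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

All representations are abelian if $d\le2$, by \cite{SS1}, and if $\cS\cong\E_2$, by Proposition \ref{M24}. Suppose that $d\ge3$ and $\cS\not\cong\E_2$.

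We first note some spreads of symmetry. In a glued near polygon, the lines along which it is glued form one \cite[Chapter 4]{DB}. For $DH(2d-1,4)$, take the Hermitian form $\sum x_i\bar y_i$, and let $\omega$ multiply the first coordinate by a primitive cube root of unity. Then $\omega$ permutes cyclically the three generators that have a given intersection with $x_1=0$, so it satisfies \eqref{rot}. It also preserves the subgeometry $\mathbb G_d$, whose points are the generators spanned by vectors of weight 2. By Proposition \ref{constr}$(a)$, all these near polygons are good.

If $\cS$ has a hex $\E_1$ or $\E_2$, then it is good by Theorem \ref{structure} and Proposition \ref{constr}$(a),(b)$. Assume from now on that it has neither.

Let $d=3$. Apart from direct products and the cases just treated, the list contains $DQ(6,2)$, $\mathbb H_3\cong\mathbb I_3$ and $\E_3$. The first two have faithful representations in $2^{1+8}_+$ \cite{PS}, so they are good by \cite[Proposition 4.1]{SS1}. The near hexagon $\E_3$ is isometrically embedded in $DH(5,4)$, and both have $n=20$. So the representation of $DH(5,4)$ restricts to one of $\E_3$ in the same group, and $\E_3$ is good.

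Let $d\ge4$. By Theorem \ref{structure}(3), the big maxes cover $P$. If they intersected pairwise, they would have a common point $p$, and a point opposite $p$ would lie in none of them. So two big maxes are disjoint, and Proposition \ref{constr}$(c)$ completes the proof of part (1). If $\cS$ has no $Q(5,2)$-quads, then Propositions \ref{closed}$(a)$ and \ref{constr}$(c)$ also give part (2).

For the remaining case of part (2), apply Theorem \ref{structure}(3) repeatedly. This gives a chain $F_0\subset F_1\subset\dots\subset F_d=\cS$ of convex subspaces, each a big max of the next. De Bruyn and Vandecasteele \cite{DV1} (see also \cite[Chapter 7]{DB}) classified the slim dense near polygons with such a chain. For $d\ge4$, each is a direct product, a glued near polygon, or one of $DQ(2d,2)$, $\mathbb H_d$, $\mathbb I_d$, $DH(2d-1,4)$ and $\mathbb G_d$. The near polygons $DQ(2d,2)$, $\mathbb H_d$ and $\mathbb I_d$ have no $Q(5,2)$-quads, and all the others have been shown to be good. \hfill$\square$

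\end{document}
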